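\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alf}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Mper}{\mathcal{M}_{\mathrm{per}}}
\newcommand{\Yfin}{Y_{\mathrm{fin}}}
\DeclareMathOperator{\Per}{Per}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Entropy in shifts of finite type with dense periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a multidimensional shift of finite type with dense periodic points can have non-computable entropy, which answers a question of Hochman and Meyerovitch. In fact, every shift of finite type of positive entropy embeds in a mixing one with dense periodic points and the same measures of maximal entropy. In each dimension $d\ge 2$ we determine all pairs formed by the growth rate of periodic points and the entropy of a shift of finite type with dense periodic points. We also show that density of periodic measures does force the entropy to be computable.
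\end{abstract}
\maketitle

\section{Introduction}

We study how much the periodic points of a multidimensional shift of finite type (SFT) say about its entropy. Our main concern is whether a plentiful supply of periodic points allows one to compute the entropy.

Recall that a real number is \emph{right recursively enumerable} (right r.e.) if it is the infimum of a computable sequence of rationals, and \emph{left r.e.} if it is the supremum of such a sequence. It is \emph{computable} if it has both properties. Hochman and Meyerovitch \cite{HM} proved that for $d\ge2$ the entropies of $\Z^d$-SFTs are exactly the non-negative right r.e.\ numbers. Upper bounds for the entropy come from counting patterns, but in general there is no algorithm producing good lower bounds.

Periodic points do give lower bounds, and they abound in several classes of SFTs for which the entropy is known to be computable. Friedland \cite{F} used them to compute the entropy of SFTs with symmetric rules. Planar block gluing SFTs have dense periodic points and computable entropy \cite{PS}, and both conclusions persist if blocks of side $n$ can be glued across a gap of size $o(\log n)$ \cite{GS}. Hochman and Meyerovitch asked whether density of periodic points alone implies that the entropy of an SFT is computable \cite[Problem 9.3]{HM}. As far as we know, this has remained open. The closest result is due to Gangloff and Sablik \cite{GS}, who realized all non-negative right r.e.\ numbers as entropies of planar SFTs which are block gluing with a linear gap. Their construction is built over an aperiodic tiling; see \cite{ST} for recent work on this class.

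To describe our results, let $h(X)$ be the entropy of an SFT $X$ and let $p(X)$ be the exponential growth rate of its periodic points. Consider the following conditions:
\begin{enumerate}[(a)]
\item\label{i:meas} periodic measures are dense among the invariant measures of $X$;
\item\label{i:mme} some measure of maximal entropy is a limit of convex combinations of periodic measures;
\item\label{i:eq} $p(X)=h(X)$;
\item\label{i:comp} $h(X)$ is computable;
\item\label{i:dense} periodic points are dense in $X$.
\end{enumerate}
A mixing SFT over $\Z$ satisfies all five. We show that in every dimension \eqref{i:meas} implies \eqref{i:mme}, which is equivalent to \eqref{i:eq}, and that \eqref{i:eq} implies \eqref{i:comp}. The last implication is essentially the observation used in \cite{F}.

In contrast, \eqref{i:dense} does not imply \eqref{i:comp} for any $d\ge 2$, so the question of Hochman and Meyerovitch has a negative answer. This follows from a general embedding theorem. Every SFT of positive entropy embeds in a linearly block gluing SFT with dense periodic points which has the same entropy and the same measures of maximal entropy. Thus the realization theorem of \cite{GS} holds in every dimension $d\ge2$, and with dense periodic points. The proof places finite patterns inside containers which are mostly padding. In dimension one, padding words with long blocks of low complexity is a known way of building mixing coded systems with control over periodic points (see, for example, \cite[Section 5]{EKO}). Here the padding has to be enforced by local rules, and the patterns seen in infinite containers must also occur in finite ones.

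We then show that, apart from positivity, there is no relation between $p(X)$ and $h(X)$ other than the obvious inequality. A pair $(p,h)\ne(0,0)$ equals $(p(X),h(X))$ for a $\Z^d$-SFT $X$ with dense periodic points if and only if $0<p\le h$, the number $p$ is left r.e., and $h$ is right r.e.

Section 2 fixes terminology and states the results that we quote. In Section 3 we prove a variational principle for $p(X)$ and deduce the implications between \eqref{i:meas}--\eqref{i:comp}. Section 4 contains the embedding theorem. In Section 5 we construct SFTs with a prescribed growth of periodic points, and we conclude with the characterization of the pairs $(p,h)$.

\section{Notation and definitions}

Throughout, $d\ge 2$, logarithms are to base $2$, and $e_1,\ldots,e_d$ is the standard basis of $\Z^d$. Distances are measured in the maximum norm. Two sites are \emph{adjacent} if they differ by some $\pm e_i$. A \emph{box} is a product of $d$ finite intervals of integers, and $\Lambda_n=\{0,\ldots,n-1\}^d$.

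Given a finite alphabet $\alf$, the group $\Z^d$ acts on $\alf^{\Z^d}$ by the shifts $(\sigma^vx)_w=x_{v+w}$. A \emph{pattern} is a map from a finite subset of $\Z^d$ to $\alf$. An \emph{SFT} is a nonempty subset of $\alf^{\Z^d}$ obtained by forbidding all translates of finitely many patterns. It is a \emph{nearest neighbour} SFT if the forbidden patterns are defined on pairs of adjacent sites. Every SFT is conjugate to a nearest neighbour one. A pattern is \emph{locally admissible} if it contains no translate of a forbidden pattern. Such a pattern need not occur in any point of the SFT.

The \emph{entropy} $h(X)$ is the limit of $n^{-d}\log|\{x|_{\Lambda_n}:x\in X\}|$. If $N_k$ is the number of locally admissible patterns on $\Lambda_k$, then
\begin{equation}\label{eq:local}
h(X)=\lim_{k\to\infty}k^{-d}\log N_k
\end{equation}
(see \cite{F,HM}). Since the translates of a box $B$ tile $\Z^d$, at least $2^{h(X)|B|}$ patterns on $B$ occur in $X$.

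All measures are Borel probability measures. For an invariant measure $\mu$ and a finite set $B\subset\Z^d$, we write $H_\mu(B)$ for the Shannon entropy of $x|_B$. The entropy $h(\mu)$ is both the limit and the infimum of $n^{-d}H_\mu(\Lambda_n)$. It is at most $H_\mu(\PP)$ whenever $\PP$ is a finite Borel partition whose translates separate the points of a set of full measure. By the variational principle, $h(X)$ is the maximum of $h(\mu)$ over invariant measures on $X$, and it is attained by an ergodic measure. Almost all ergodic components of a measure of maximal entropy have maximal entropy. See \cite{Ke} for these facts.

A point is \emph{periodic} if its orbit is finite. We let $\Per_n(X)$ be the set of points of $X$ fixed by $n\Z^d$, and we put
\[
p(X)=\limsup_{n\to\infty}n^{-d}\log|\Per_n(X)|,
\]
where $\log0=-\infty$. This is a conjugacy invariant. A \emph{periodic measure} is the uniform measure on a finite orbit, and $\Mper(X)$ denotes the weak$^*$ closed convex hull of the periodic measures on $X$.

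An SFT $X$ is \emph{linearly block gluing} if there is a constant $c$ with the following property. For every $n$, any translates $B,B'$ of $\Lambda_n$ at distance at least $cn$ from each other, and any $x,x'\in X$, some point of $X$ agrees with $x$ on $B$ and with $x'$ on $B'$. This property implies topological mixing.

We quote two existence results.

\begin{theorem}[{\cite[Theorem 1.1]{HM}}]\label{thm:HM}
For $d\ge2$, a number $h\ge0$ is the entropy of a $\Z^d$-SFT if and only if it is right r.e.
\end{theorem}

\begin{remark}\label{rem:aper}
There is a planar SFT without periodic points in which every symbol is determined by its left and lower neighbours \cite{KP}. Its entropy is zero. Extend its points constantly along the remaining $d-2$ coordinates, and take the product with an SFT given by Theorem \ref{thm:HM}. It follows that every right r.e.\ number $h\ge0$ is the entropy of a $\Z^d$-SFT without periodic points.
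\end{remark}

\section{Dense periodic measures imply computable entropy}

We find the restrictions on $p(X)$ and identify it as the largest entropy of a measure in $\Mper(X)$. The arguments rest on the standard fact that the interior of a cube can be refilled without changing anything outside it.

In this section $X\subset\alf^{\Z^d}$ is a nearest neighbour SFT with at least one periodic point. Let $\Gamma_n$ be the set of sites having some coordinate divisible by $n$. Let $m_n$ be the largest number of points of $\Per_n(X)$ with a common restriction to $\Gamma_n$. We put $Q_k=\{0,\ldots,k\}^d$ and $\partial Q_k=Q_k\cap\Gamma_k$.

\begin{lemma}\label{lem:sup}
We have $p(X)=\sup_n n^{-d}\log m_n$. In particular, $p(X)$ is left r.e. Moreover, $0\le p(X)\le h(X)$.
\end{lemma}
\begin{proof}
Take $m_n$ points of $\Per_n(X)$ which agree on $\Gamma_n$. The complement of $\Gamma_n$ is a union of cubes, and no site of one cube is adjacent to a site of another. Hence we stay in $X$ if we copy each cube from any one of these points. Doing this $kn\Z^d$-periodically gives $|\Per_{kn}(X)|\ge m_n^{k^d}$, so $p(X)\ge n^{-d}\log m_n$. The reverse inequality for the supremum follows from $|\Per_n(X)|\le|\alf|^{dn^{d-1}}m_n$.

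The integers $m_n$ can be computed by a finite search, and some of them are positive. Thus $p(X)$ is non-negative and left r.e. Finally, a point of $\Per_n(X)$ is determined by its restriction to $\Lambda_n$, so $p(X)\le h(X)$.
\end{proof}

\begin{lemma}\label{lem:pos}
If periodic points are dense in $X$ and $h(X)>0$, then $p(X)>0$.
\end{lemma}
\begin{proof}
For large $k$ more than $|\alf|^{|\partial Q_k|}$ patterns on $Q_k$ occur in $X$. So two of them, say $P\ne P'$, agree on $\partial Q_k$. Choose $n>k$ and $x\in\Per_n(X)$ with $x|_{Q_k}=P$. Replacing $P$ by $P'$ on all translates of $Q_k$ by $n\Z^d$ gives a second point of $\Per_n(X)$ which agrees with $x$ on $\Gamma_n$. Hence $m_n\ge2$.
\end{proof}

\begin{theorem}\label{thm:vp}
We have $p(X)=\max\{h(\mu):\mu\in\Mper(X)\}$.
\end{theorem}
\begin{proof}
For $x\in X$ let $f_k(x)$ be the logarithm of the number of locally admissible patterns on $Q_k$ which agree with $x$ on $\partial Q_k$. The function $f_k$ is continuous.

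Let $x$ be periodic, and choose a multiple $n$ of $k$ with $x\in\Per_n(X)$. We may refill the interiors of the cubes $w+Q_k$, $w\in k\Z^d\cap\Lambda_n$, independently, and repeat the result $n\Z^d$-periodically. This does not change $x$ on $\Gamma_n$. By Lemma \ref{lem:sup},
\[
\sum_{w\in k\Z^d\cap\Lambda_n}f_k(\sigma^wx)\le\log m_n\le n^dp(X).
\]
Apply this to $\sigma^vx$ for each $v\in\Lambda_k$ and add the inequalities. We obtain $\int f_k\,d\mu\le k^dp(X)$ for the periodic measure $\mu$ on the orbit of $x$, and therefore for every $\mu\in\Mper(X)$. Conditioning on the pattern on $\partial Q_k$, we get for these measures
\[
(k+1)^dh(\mu)\le H_\mu(Q_k)\le|\partial Q_k|\log|\alf|+\int f_k\,d\mu\le|\partial Q_k|\log|\alf|+k^dp(X).
\]
Letting $k\to\infty$ gives $h(\mu)\le p(X)$.

For the converse we use the usual argument from the proof of the variational principle. Let $\nu_n$ be the uniform measure on $\Per_n(X)$. Pass to a subsequence along which $n^{-d}\log|\Per_n(X)|\to p(X)$ and $\nu_n\to\mu\in\Mper(X)$. Packing $\Lambda_n$ with translates of $\Lambda_k$, we find
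\[
\log|\Per_n(X)|=H_{\nu_n}(\Lambda_n)\le(n/k)^dH_{\nu_n}(\Lambda_k)+dkn^{d-1}\log|\alf|.
\]
Hence $p(X)\le k^{-d}H_\mu(\Lambda_k)$ for all $k$, that is, $p(X)\le h(\mu)$.
\end{proof}

\begin{corollary}\label{cor:comp}
The set $\Mper(X)$ contains a measure of maximal entropy if and only if $p(X)=h(X)$, and in that case $h(X)$ is computable. In particular, an SFT with dense periodic measures has computable entropy.
\end{corollary}
\begin{proof}
The equivalence follows from Theorem \ref{thm:vp}. If $p(X)=h(X)$, then this number is left r.e.\ by Lemma \ref{lem:sup} and right r.e.\ by Theorem \ref{thm:HM}.
\end{proof}

\section{Dense periodic points do not imply computable entropy}

We embed an arbitrary SFT in a mixing SFT with dense periodic points, in such a way that all the new ergodic measures have small entropy. Our containers will be lattice simplices, and we begin by describing them with a local rule.

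Put $e_0=0$. For $v\in\Z^d$ let
\[
\lambda_0(v)=-(v_1+\dots+v_d),\qquad\lambda_i(v)=v_i\quad(1\le i\le d).
\]
For $0\le i\le d$, an \emph{$i$-step} is a move from $v$ to $v-e_i+e_j$, where $0\le j\le d$ and $j\ne i$. It lowers $\lambda_i$ by one, raises $\lambda_j$ by one, and preserves the other functions $\lambda_l$. The reverse of a step is a step, and adjacent sites differ by a step. In this section connectedness and components always refer to steps.

A \emph{simplex} is a nonempty set of the form
\[
S(a)=\{v\in\Z^d:\lambda_i(v)\ge a_i\text{ for }0\le i\le d\},\qquad a_0,\ldots,a_d\in\Z\cup\{-\infty\}.
\]
The \emph{depths} of $v$ in $S(a)$ are the numbers $D_i(v)=\lambda_i(v)-a_i\in\{0,1,\ldots,\infty\}$. A simplex is finite exactly when all the $a_i$ are finite. Its \emph{size} is then $r=-\sum_ia_i=\sum_iD_i(v)$, and it has $\binom{r+d}{d}$ sites.

Simplices are connected. Indeed, if $u\ne v$ lie in $S(a)$, then $\lambda_i(u)>\lambda_i(v)$ and $\lambda_j(u)<\lambda_j(v)$ for some $i,j$. The step from $u$ to $u-e_i+e_j$ stays in $S(a)$ and decreases $\sum_l|\lambda_l(u)-\lambda_l(v)|$.

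Consider the following condition on a set $U\subset\Z^d$. In the plane it is the filling rule of the triangle solitaire of Salo and Schabanel \cite{SS}.
\begin{enumerate}
\item[(R1)] If two of the sites $v+e_0,\ldots,v+e_d$ belong to $U$, then all of them do.
\end{enumerate}

\begin{lemma}\label{lem:simplex}
A set $U$ satisfies \textup{(R1)} if and only if each of its components is a simplex.
\end{lemma}
\begin{proof}
If $i\ne j$, then $v+e_i$ and $v+e_j$ differ by a step, and
\[
\lambda_l(v+e_k)\ge\min\{\lambda_l(v+e_i),\lambda_l(v+e_j)\}\quad\text{for all }k,l.
\]
This proves the ``if'' part.

Now assume (R1). It says that if one $i$-step from a site of $U$ ends in $U$, then all $i$-steps from that site do. Fix $i$. For $v\in U$ let $\delta(v)$ be the supremum of those $t\ge0$ for which every sequence of $t$ consecutive $i$-steps starting at $v$ stays in $U$.

Suppose that $u,v\in U$ and $v=u-e_j+e_k$, where $i,j,k$ are distinct. We show by induction on $t$ that $\delta(u)\ge t$ implies $\delta(v)\ge t$. This is trivial for $t=0$, so let $\delta(u)\ge t\ge1$. Then $v-e_i+e_j=u-e_i+e_k\in U$, so every $i$-step from $v$ ends in $U$. For each $l\ne i$ the inductive hypothesis applies to the sites $u-e_i+e_l$ and $v-e_i+e_l$, and gives $\delta(v-e_i+e_l)\ge t-1$. Thus $\delta(v)\ge t$. By symmetry, $\delta(u)=\delta(v)$.

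Next suppose that an $i$-step leads from $u\in U$ to $v\in U$. Then all $i$-steps from $u$ end in $U$, and by the previous paragraph $\delta$ has the same value at all their endpoints. Hence $\delta(u)=\delta(v)+1$.

It follows that $\lambda_i-\delta$ is equal to a constant $a_i\in\Z\cup\{-\infty\}$ on each component $S$ of $U$. Doing this for every $i$, we get $S\subset S(a)$. If an $i$-step from $v\in S$ ends in $S(a)$, then $\lambda_i(v)-a_i\ge1$, so this step ends in $S$. Since $S(a)$ is connected, $S=S(a)$.
\end{proof}

Fix a nearest neighbour SFT $Z\subset\alf^{\Z^d}$ and an integer $K\ge4d$. Add two new symbols $0$ and $*$ to $\alf$. For a configuration $y$ over the larger alphabet let
\[
U=U(y)=\{v:y_v\ne0\},\qquad C=C(y)=\{v:y_v\in\alf\}.
\]
We call $U$ the \emph{support} of $y$. Let $Y$ be the set of configurations which satisfy (R1) and the following rules.
\begin{enumerate}
\item[(R2)] Every site of $U$ lies in a simplex of size $K$ contained in $U$.
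\item[(R3)] If $v\in C$, $1\le i\le d$ and $v-e_i\in U$, then $v-e_i\in C$.
\item[(R4)] If $v\in C$ and $v-e_1\in U$, then $v-e_1+je_2\in C$ for $0\le j\le K+1$.
\item[(R5)] No two adjacent sites of $C$ carry a pattern forbidden in $Z$.
\end{enumerate}
These rules have bounded range, so $Y$ is an SFT. The points with $C=\Z^d$ are exactly the points of $Z$, and $Y$ also contains the two constant points $\bar0$ and $\bar*$. For $y\in Y$ and $v\in U(y)$, we write $D_i(v)$ for the depths of $v$ in its component. By (R2), a finite component has size at least $K$.

\begin{lemma}\label{lem:thin}
If $y\in Y$ and $v\in C(y)$, then $D_0(v)\ge KD_1(v)$. Consequently, $|C\cap S|\le(2d/K)|S|$ for every finite component $S$ of $U(y)$.
\end{lemma}
\begin{proof}
If $v\in C$ and $D_1(v)\ge1$, then by (R4) the site $v-e_1+(K+1)e_2$ lies in $C$ and in the component of $v$. Moving to it lowers $\lambda_1$ by $1$ and $\lambda_0$ by $K$. If $D_1(v)\ge t$, then this move can be made $t$ times in succession, so $D_0(v)\ge Kt$.

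If $S$ has size $r$, then $D_1\le r/K$ on $C\cap S$. So $D_1$ takes at most $r/K+1\le2r/K$ values there. Each level set of $D_1$ in $S$ has at most $\binom{r+d-1}{d-1}=\frac{d}{r+d}|S|$ sites, and the second assertion follows.
\end{proof}

We next show that large or infinite containers produce no patterns beyond those already present in containers of moderate size.

\begin{lemma}\label{lem:cut}
There is a constant $c$ such that for all $y\in Y$ and $n\ge1$ some $y'\in Y$ agrees with $y$ on $[-n,n]^d$ and has support in $[-cn,cn]^d$.
\end{lemma}
\begin{proof}
Let $B=[-n,n]^d$ and $M=dn+K$. Let $T=S(b)$, where
\[
b_0=-dn-K(n+M),\qquad b_1=\dots=b_d=-M.
\]
Then $T\subset[-cn,cn]^d$ with $c$ depending only on $d$ and $K$. Since $|\lambda_i|\le dn$ on $B$ and $b_i\le-M$ for all $i$, the simplex $T$ contains every simplex of size $K$ which meets $B$.

Let $U'$ be the union of the sets $S\cap T$, where $S$ runs over the components of $U$ that meet $B$. Each $S\cap T$ is a finite simplex, and these simplices are the components of $U'$. By (R2) for $y$ each of them contains a simplex of size $K$, so it has size at least $K$ and is a union of simplices of size $K$. Hence $U'$ satisfies (R1) and (R2). The depths in $U'$ are $D_i'=\min\{D_i,\lambda_i-b_i\}$. Put
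\[
C'=\{v\in C\cap U':D_0'(v)\ge KD_1'(v)\},
\]
and let $y'$ be equal to $y$ on $C'$, to $*$ on $U'\setminus C'$, and to $0$ elsewhere.

Clearly $U'\cap B=U\cap B$. If $v\in C\cap B$, then $D_0(v)\ge KD_1(v)\ge KD'_1(v)$ by Lemma \ref{lem:thin}, and also $\lambda_0(v)-b_0\ge K(n+M)\ge KD_1'(v)$. Thus $v\in C'$, and $y'$ agrees with $y$ on $B$.

Rule (R5) passes from $y$ to $y'$. To check (R3), let $v\in C'$ and $v-e_i\in U'$. Then $v-e_i\in C$. The move from $v$ to $v-e_i$ raises $D_0'$ and does not raise $D_1'$, so $v-e_i\in C'$.

To check (R4), let $v\in C'$ and $v-e_1\in U'$, so that $D_1'(v)\ge1$. Let $w=v-e_1+je_2$ with $0\le j\le K+1$. Then $w\in C$. The move from $v$ to $w$ lowers $\lambda_1$ by $1$, lowers $\lambda_0$ by at most $K$, and lowers no other $\lambda_i$. Since
\[
D_0'(v)-K\ge K(D_1'(v)-1)\ge0,
\]
the site $w$ lies in the component of $v$ in $U'$ and belongs to $C'$. Hence $y'\in Y$.
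\end{proof}

Let $\Yfin$ be the invariant Borel set of those $y\in Y$ for which all components of $U(y)$ are finite.

\begin{lemma}\label{lem:null}
The set $Z\cup\{\bar*\}\cup\Yfin$ has full measure for every invariant measure on $Y$. In particular, it contains all periodic points of $Y$.
\end{lemma}
\begin{proof}
For $i\ne j$ let $E_{ij}$ be the set of $y$ such that the origin lies in $U$ and has depths $D_i=\infty$ and $D_j=0$. For such $y$ and $k\ge1$, the site $k(e_j-e_i)$ lies in the component of the origin and has $D_j=k$. So no point of $E_{ij}$ returns to $E_{ij}$ under $\sigma^{e_j-e_i}$, and $E_{ij}$ is null by the Poincar\'e recurrence theorem. If $U(y)$ has an infinite component other than $\Z^d$, then a shift of $y$ lies in some $E_{ij}$. Therefore almost every $y\notin\Yfin$ has $U(y)=\Z^d$.

For $1\le i\le d$ let $E_i$ be the set of $y$ such that $U=\Z^d$ and $C$ contains the origin but not $e_i$. By (R3), for such $y$ no site $ke_i$ with $k\ge1$ lies in $C$. So $E_i$ is null as well. Together with (R3), this shows that for almost every $y$ with $U(y)=\Z^d$ the set $C(y)$ is invariant under all translations. Then $y\in Z$ or $y=\bar*$.
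\end{proof}

Put $\theta=2d/K\le1/2$ and
\[
\varepsilon_K=3\eta(\theta)+\theta\log|\alf|,\quad\text{where }\eta(t)=-t\log t-(1-t)\log(1-t).
\]
Note that $\varepsilon_K\to0$ as $K\to\infty$.

\begin{lemma}\label{lem:gen}
There is a finite Borel partition $\PP$ of $\Yfin$ whose translates separate points and which satisfies $H_\mu(\PP)\le\varepsilon_K$ for every invariant measure $\mu$ on $\Yfin$.
\end{lemma}
\begin{proof}
In a simplex of size $r$, call the site with $D_0=r$ the \emph{first vertex} and the site with $D_1=r$ the \emph{second vertex}. If the first vertex is $v$, then the second one is $v+re_1$, and the segment joining them lies in the simplex.

Let $\PP$ record three things: whether the origin is the first vertex of a component, whether it is the second vertex of a component, and the symbol at the origin with $0$ and $*$ identified. Walking from a first vertex in the direction $e_1$ until we meet a second vertex, we find the size of its component. So the translates of $\PP$ determine $U(y)$, and then they determine $y$.

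Let $E(y)$ be the set of first vertices, the set of second vertices, or $C(y)$. In each case $|E(y)\cap S|\le\theta|S|$ for every component $S$, by Lemma \ref{lem:thin} and because $|S|\ge K$. Let $S$ run over one simplex of each finite size, and let $[S]$ be the set of points in which $S$ is a component. By invariance,
\begin{align*}
\mu\{y:0\in E(y)\}&=\sum_S\int_{[S]}|E(y)\cap S|\,d\mu(y)\\
&\le\theta\sum_S|S|\,\mu([S])=\theta\,\mu\{y:0\in U(y)\}\le\theta.
\end{align*}
Thus each of the first two records has entropy at most $\eta(\theta)$, and the third has entropy at most $\eta(\theta)+\theta\log|\alf|$.
\end{proof}

\begin{theorem}\label{thm:embed}
For every nearest neighbour $\Z^d$-SFT $Z$ and every $\varepsilon>0$ there is a $\Z^d$-SFT $Y\supset Z$ such that:
\begin{enumerate}
\item\label{e:mix} $Y$ is linearly block gluing and has dense periodic points;
\item\label{e:ent} every ergodic measure $\mu$ on $Y$ with $h(\mu)>\varepsilon$ is carried by $Z$;
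\item\label{e:per} $|\Per_n(Y)\setminus Z|\le1+2^{\varepsilon n^d}$ for all $n$.
\end{enumerate}
In particular, if $\varepsilon<h(Z)$, then $Y$ and $Z$ have the same entropy and the same measures of maximal entropy. If $\varepsilon\le p(Z)$, then $p(Y)=p(Z)$.
\end{theorem}
\begin{proof}
Take the SFT $Y$ defined above, with $K$ so large that $\varepsilon_K\le\varepsilon$. Choose $\rho$ such that every rule of $Y$ involves a set of sites of diameter at most $\rho$. Any family of points of $Y$ whose supports are at pairwise distances greater than $\rho$ can be superimposed to form a point of $Y$. Superimposing translates of two points given by Lemma \ref{lem:cut} shows that $Y$ is linearly block gluing. Superimposing the translates of one such point by $m\Z^d$, with $m$ large, shows that periodic points are dense. This proves \eqref{e:mix}.

By Lemma \ref{lem:null}, an ergodic measure which is not carried by $Z$ is carried by $\{\bar*\}$ or by $\Yfin$. So \eqref{e:ent} follows from Lemma \ref{lem:gen}.

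Finally, let $\nu$ be the uniform measure on $F=\Per_n(Y)\cap\Yfin$. This set is invariant and contains $\bar0$. The translates of $\PP$ by $\Lambda_n$ separate the points of $F$, so $\log|F|\le n^dH_\nu(\PP)\le\varepsilon n^d$. Now \eqref{e:per} follows from Lemma \ref{lem:null}.
\end{proof}

\begin{corollary}\label{cor:answer}
For every $d\ge2$ there is a topologically mixing $\Z^d$-SFT with dense periodic points whose entropy is not computable.
\end{corollary}
\begin{proof}
Choose a right r.e.\ number $h>0$ which is not computable. By Theorem \ref{thm:HM} there is a nearest neighbour SFT $Z$ of entropy $h$. Apply Theorem \ref{thm:embed} with $\varepsilon<h$.
\end{proof}

\begin{remark}
The measures of maximal entropy of these examples are carried by $Z$, so they do not have full support. We do not know whether an SFT with dense periodic points and a fully supported measure of maximal entropy can have non-computable entropy.
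\end{remark}

\section{A shift of finite type with prescribed growth of periodic points}

We fix a left r.e.\ number $p$ and a right r.e.\ number $h$ with $0<p\le h$, and construct an SFT $Z$ with $p(Z)=p$ and $h(Z)=h$. We cut an SFT without periodic points into finite boxes, and let a Turing machine limit the proportion of space that the boxes occupy. Running counters and machines between parallel lines is a standard technique; it was used to control periodic points by Jeandel and Vanier \cite{JV}.

By Remark \ref{rem:aper} there is a nearest neighbour SFT $X$ of entropy $h$ without periodic points. Let $N_k$ be the number of its locally admissible patterns on $\Lambda_k$, and let $h_k=k^{-d}\log N_k$. These numbers are uniformly computable, $h_k\ge h$, and $h_k\to h$ by \eqref{eq:local}. Take a computable sequence of rationals $0<p_k\le p$ which converges to $p$. For each odd $k$, compute positive integers $s_k$ and $n_k$, both divisible by $k!$, such that
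\[
\Big(1-\frac1k\Big)\frac{p_k}{h_k}<\frac{s_k}{n_k}<\frac{p_k}{h_k}.
\]
Then $s_k<n_k$ and $s_k/n_k\to p/h$. We call a pair $(s,n)$ \emph{good} if it is a positive integer multiple of $(s_k,n_k)$ for some odd $k$. Let $B(s,n)$ be a box with sides $s,2^n-1,\ldots,2^n-1$, and let $N(s,n)$ be the number of patterns on it which are locally admissible for $X$.

\begin{lemma}\label{lem:good}
If $(s,n)$ is good, then
\[
hs(2^n-1)^{d-1}\le\log N(s,n)\le pn2^{n(d-1)}.
\]
\end{lemma}
\begin{proof}
The lower bound holds for every box. Let $(s,n)$ be a multiple of $(s_k,n_k)$. The multiplicative order of $2$ modulo the odd number $k$ divides $k!$, and hence it divides $n$. So $k$ divides both $s$ and $2^n-1$, and $B(s,n)$ is tiled by translates of $\Lambda_k$. This gives $\log N(s,n)\le h_ks(2^n-1)^{d-1}$. It remains to note that $h_ks\le pn$.
\end{proof}

Let $\mathsf M$ be the following deterministic Turing machine. Its input is a word $\#1^s0^t$ of length $n=1+s+t$. It has several work tracks, it recognizes the last cell of the input, and it never leaves the $n$ cells of the input. It simulates $n$ steps of a fixed program which lists the pairs $(s_k,n_k)$ in unary. Then it accepts if $(s,n)$ is a positive multiple of one of the pairs listed so far. After halting it stays in the same configuration. All this takes time polynomial in $n$. Thus $\mathsf M$ accepts only when $(s,n)$ is good, and for each odd $k$ it accepts all sufficiently large multiples $(s,n)$ of $(s_k,n_k)$ in fewer than $2^n$ steps.

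A point of $Z$ consists of the following layers.
\begin{enumerate}
\item[(L1)] A symbol $u(x)\in\{\#,0,1\}$ which depends only on $x=v_1$. The word $01$ does not occur in $u$. Cutting $\Z$ just before every $\#$ divides it into \emph{segments}. A finite segment carries a word $\#1^s0^t$, and its \emph{type} is $(s,1+s+t)$.

\item[(L2)] For each $i=2,\ldots,d$, three bits $b_i,c_i,r_i$ which depend only on $(x,\tau)=(v_1,v_i)$. The first two are the digits and the carries of a binary counter:
\begin{align*}
c_i(x,\tau)&=\begin{cases}1&\text{if }u(x)=\#,\\ b_i(x-1,\tau)\,c_i(x-1,\tau)&\text{otherwise,}\end{cases}\\
b_i(x,\tau+1)&=b_i(x,\tau)+c_i(x,\tau)\bmod2.
\end{align*}
The bit $r_i(x,\tau)$ is constant as $x$ runs over a segment. It satisfies $r_i\le b_ic_i$ everywhere, with equality at $(x,\tau)$ whenever $u(x+1)=\#$. When $r_i(\cdot,\tau)=1$ on a segment, we call $\tau$ an \emph{$i$-reset} of that segment.

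\item[(L3)] A tape cell of $\mathsf M$, possibly carrying the head and its state, which depends only on $(x,\tau)=(v_1,v_2)$. Each segment serves as a separate tape, with input read from $u$. If $\tau$ is not a $2$-reset of a segment, then row $\tau+1$ over that segment is obtained from row $\tau$ by the usual local transition rule of $\mathsf M$ (extended in any way to neighbourhoods which do not arise in a computation). If $\tau$ is a $2$-reset, then every head in row $\tau$ over the segment must be in the accepting state, and row $\tau+1$ has blank work tracks and a head, in the initial state, exactly where $u=\#$.

\item[(L4)] A site $v$ is \emph{active} if $u(v_1)=1$ and $r_i(v_1,v_i)=0$ for $i=2,\ldots,d$. Active sites carry symbols of $X$, and the other sites are blank. No two adjacent active sites carry a pattern forbidden in $X$.
\end{enumerate}
All these conditions are local. Taking $u\equiv1$, all bits equal to $0$, and a blank tape without a head, we see that $Z$ contains a copy of $X$. So $Z$ is an SFT and $h(Z)\ge h$. We refer to the layers (L1)--(L3) as the \emph{frame} of a point.

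\begin{lemma}\label{lem:frame}
Frames have the following properties.
\begin{enumerate}
\item\label{f:count} They have $2^{O(m)}$ distinct restrictions to $\Lambda_m$.
\item\label{f:fin} The type $(s,n)$ of every finite segment is good, and its $i$-resets form a coset of $2^n\Z$ for each $i$.
\item\label{f:inf} For every invariant measure on $Z$, almost every point satisfies one of two alternatives: either all segments are finite, or $u\equiv0$ or $u\equiv1$ and there are no resets. In particular, this holds for every periodic point.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of the layers in (L2) and (L3) is a planar array. Given $u$, the restriction of such an array to an $m\times m$ square is determined, row after row, by the bottom row and the two side columns. For (L3) we use here that $r_2$ is already known. This proves \eqref{f:count}.

Over a finite segment of length $n$, the bits $b_i$ represent an integer which increases by one modulo $2^n$ from each row to the next. A reset occurs exactly when all these bits are $1$. The $2^n$ rows following a $2$-reset therefore show the computation of $\mathsf M$ on the word carried by the segment. The last of these rows is again a reset, so $\mathsf M$ accepts. This proves \eqref{f:fin}.

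By Poincar\'e recurrence, in almost every point the symbol $\#$ either does not occur in $u$ or occurs infinitely often in both directions. In the second case all segments are finite. In the first case the word $10$ occurs at most once in $u$. There is also at most one $i$-reset for each $i$. Indeed, in the row after a reset all bits $b_i$ vanish. Then all carries vanish too, and the same holds in every later row. Applying Poincar\'e recurrence again, we find that almost surely in this case $u$ is constant and there are no resets.
\end{proof}

Suppose that all segments of a point are finite. For a segment $I$ of type $(s,n)$, consider the boxes $I\times J_2\times\dots\times J_d$, where $J_i$ is an interval of length $2^n$ which starts at an $i$-reset of $I$. We call these boxes \emph{cells}. They partition $\Z^d$. The active sites of a cell form a translate of $B(s,n)$, and none of them is adjacent to an active site of another cell. So, given the frame, the cells can be filled independently. By Lemma \ref{lem:good},
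\begin{equation}\label{eq:cell}
\text{a cell $R$ has at most $2^{p|R|}$ fillings.}
\end{equation}

\begin{lemma}\label{lem:hZ}
We have $h(Z)=h$.
\end{lemma}
\begin{proof}
We must show that $h(\mu)\le h$ for every ergodic measure $\mu$ on $Z$. One of the alternatives in Lemma \ref{lem:frame}\eqref{f:inf} holds almost surely. If it is the second one, then either no site is active or the layer (L4) is a point of $X$. Hence $H_\mu(\Lambda_m)\le O(m)+\log N_m$ and $h(\mu)\le h$.

Suppose that all segments are finite almost surely. Call a cell \emph{inner} if all sites within distance $1$ of it lie in $\Lambda_m$. The inner cells and their types are determined by the frame on $\Lambda_m$. Since the cell containing the origin is almost surely finite and $\mu$ is invariant, the expected number of sites of $\Lambda_m$ lying in no inner cell is $o(m^d)$. Conditioning on the frame on $\Lambda_m$ and using \eqref{eq:cell}, we get
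\[
H_\mu(\Lambda_m)\le O(m)+pm^d+o(m^d).
\]
Hence $h(\mu)\le p\le h$.
\end{proof}

\begin{lemma}\label{lem:pZ}
We have $p(Z)=p$.
\end{lemma}
\begin{proof}
The points of $\Per_m(Z)$ have $2^{O(m)}$ different frames. None of these frames has all sites active, because $X$ has no periodic points. By Lemma \ref{lem:frame}\eqref{f:inf}, each of them either has no active sites or has only finite segments. In the latter case $m\Z^d$ permutes the cells freely, and a set of representatives of the orbits has total volume $m^d$. So by \eqref{eq:cell} at most $2^{pm^d}$ points of $\Per_m(Z)$ share a frame. Thus $p(Z)\le p$.

Conversely, fix an odd $k$, and let $(s,n)$ be a multiple of $(s_k,n_k)$ which $\mathsf M$ accepts in fewer than $2^n$ steps. Let $u$ be the periodic repetition of $\#1^s0^{n-s-1}$, and let all counters show $0$ at $\tau=0$. Together with the repeated computation of $\mathsf M$, this gives a frame fixed by $m\Z^d$ for every multiple $m$ of $n2^n$. Its cells form $m^d/(n2^{n(d-1)})$ orbits under $m\Z^d$, and we may fill one cell of each orbit freely. By Lemma \ref{lem:good},
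\[
p(Z)\ge\frac{\log N(s,n)}{n2^{n(d-1)}}\ge h\,\frac{s_k}{n_k}\,(1-2^{-n})^{d-1}.
\]
Letting first $n\to\infty$ and then $k\to\infty$, we obtain $p(Z)\ge p$.
\end{proof}

We can now collect our results in one statement.

\begin{theorem}\label{thm:main}
Let $d\ge2$. For real numbers $p$ and $h$ the following are equivalent:
\begin{enumerate}[(a)]
\item\label{m:dense} there is a $\Z^d$-SFT $Y$ with dense periodic points, $p(Y)=p$ and $h(Y)=h$;
\item\label{m:mix} there is such an SFT which is linearly block gluing, and hence topologically mixing;
\item\label{m:num} either $p=h=0$, or $0<p\le h$, the number $p$ is left r.e., and $h$ is right r.e.
\end{enumerate}
Thus the entropies of $\Z^d$-SFTs with dense periodic points are exactly the non-negative right r.e.\ numbers. If one requires in addition that $\Mper(Y)$ contains a measure of maximal entropy, they are exactly the non-negative computable numbers.
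\end{theorem}
\begin{proof}
Clearly \eqref{m:mix} implies \eqref{m:dense}. By Theorem \ref{thm:HM} and Lemmas \ref{lem:sup} and \ref{lem:pos}, \eqref{m:dense} implies \eqref{m:num}.

Assume \eqref{m:num}. If $p=h=0$, take a single fixed point. Otherwise Lemmas \ref{lem:hZ} and \ref{lem:pZ} give an SFT $Z$ with $p(Z)=p$ and $h(Z)=h$. Replace it by a conjugate nearest neighbour SFT and apply Theorem \ref{thm:embed} with $\varepsilon=p/2$. The resulting SFT satisfies \eqref{m:mix}.

Every positive right r.e.\ number $h$ appears in a pair satisfying \eqref{m:num}, since we may take $p$ rational. By Corollary \ref{cor:comp}, the last assertion is the case $p=h$ of the equivalence.
\end{proof}

\end{document}
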